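\documentclass[aps,prb,onecolumn,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle_Q}
\begin{document}

\title{Time dependent diffusion among dilute partially absorbing spheres:
A sharp transition from free to confined motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, rigorously and without expanding in the density, the time
dependent diffusion coefficient $D(t)$ of the particles that survive in a
dilute random suspension of partially absorbing spheres. Let $f$ be the
volume fraction, $a$ the radius, $\rho$ the surface relaxivity, $D_0$ the
bulk diffusion coefficient and $\lambda=D_0/\rho a$. As $f\to0$, $D(t)$
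becomes a step function, with the step at
$D_0t_c/a^2=\tau_c(1+\lambda)^{5/2}/[4\pi(3f)^{3/2}]$, where $\tau_c$ is a
pure number. Before $t_c$ the displacement is Gaussian, $D(t)/D_0\to1$,
and the Smoluchowski decay law holds with prefactor one. At all later times
$D(t)/D_0$ is of order $f^{-2/5}(D_0t/a^2)^{-3/5}$, to within a
logarithmic factor. The results hold for every fixed $\rho>0$ and for fully
absorbing walls. They replace the $1/t$ law of first order perturbation
theory.
\end{abstract}
\maketitle

\section{Introduction}

Diffusion in a medium with reactive walls controls the yield of a porous
catalyst, the uptake of a solute in tissue and the decay of nuclear
magnetization in a fluid filled rock. In such systems one can measure both
the surviving fraction $N(t)$ and the mean square displacement
$\langle r^2\rangle=6tD(t)$ of the survivors. At short times both are
fixed by the local geometry of the walls.\cite{mitra} This paper concerns
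long times, for independently placed spheres in three dimensions.

The perturbation theory of this model is due to Bixon and Zwanzig\cite{BZ}
and to Kirkpatrick.\cite{kirk} Qian and Sen\cite{QS} extended it to partial
absorption and computed $D(t)$ from the first order self energy. For fully
absorbing spheres they found $D(t)/D_0\simeq5/(12f\tilde t\,)$ when
$\tilde t=D_0t/a^2\gg1/f$. They doubted that this is the true long time
behavior, and left the question open.

Much is known beyond perturbation theory when the traps are fully
absorbing. At fixed density $-\ln N$ grows as $t^{3/5}$,\cite{DV} and
Grassberger and Procaccia\cite{GP} argued that $D\sim t^{-3/5}$. The
survivors are indeed confined to a ball of radius of order
$t^{1/5}$,\cite{povel,BC} and on the lattice Ding \textit{et
al.}\cite{DFSX} have found the large deviations of the end point. In the
dilute limit van den Berg, Bolthausen and den Hollander\cite{BBH} obtained
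the leading order of $\ln N$ on the scale $\tilde t\sim f^{-3/2}$, and
showed that it has a transition. Soft traps behave similarly,\cite{MW} and
the crossover scaling has been seen in simulations.\cite{barkema} For the
related lattice problems, Asselah and Schapira\cite{AS} and Erhard and
Poisat\cite{EP} have described the occupation measure of the walk.

These results leave two gaps. (i) The leading order of $\ln N$ does not
determine $D(t)$, since changing $\langle r^2\rangle$ by a constant factor
costs only a constant factor in probability. Brydges and Slade\cite{BS}
proved diffusive behavior for a different self attracting walk at small
coupling, but we know of no such result for traps that reaches the
transition. (ii) The theorems above treat traps that kill a free path
without deflecting it. A partially absorbing wall also reflects, so the
Wiener sausage representation is lost, as is the obvious monotonicity in
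the set of traps. Kayser and Hubbard\cite{KH} extended the stretched
exponential decay to such walls, but we know of no corresponding result
for $D(t)$.

Our goal is to close both gaps. Let
\begin{equation}\label{tc}
\tilde t_c=\frac{\tau_c(1+\lambda)^{5/2}}{4\pi(3f)^{3/2}},\qquad
\tau_c=\inf_{\phi}\ \Big(\int\phi^2\Big)
\left[\frac{\int|\nabla\phi|^2}{\int(e^{-\phi^2}-1+\phi^2)}\right]^{3/2},
\end{equation}
where $\phi$ runs over the nonzero functions in $H^1(\mathbb R^3)$. Fix
$0\le\lambda<\infty$ and $0<\kappa<1$. We prove that, uniformly as $f\to0$,
\begin{equation}\label{free}
\frac{D(t)}{D_0}\to1,\quad N(t)\,e^{3f\tilde t/(1+\lambda)}\to1
\qquad\text{for }\ \frac{\ln^{21}(1/f)}{f}\le\tilde t\le(1-\kappa)\tilde t_c .
\end{equation}
We also prove that there are $f_0,c,C>0$, depending only on $\lambda$ and
$\kappa$, such that for $f<f_0$
\begin{equation}\label{conf}
c\,f^{-2/5}\tilde t^{\,-3/5}\le\frac{D(t)}{D_0}\le
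C f^{-2/5}\tilde t^{\,-3/5}\ln^2\tilde t
\qquad\text{for all }\ \tilde t\ge(1+\kappa)\tilde t_c .
\end{equation}
To our knowledge the step in $D(t)$ is new even for $\lambda=0$. In
Sec.~\ref{sec:main} we first locate the transition, and then treat the
times before and after it. Several of our tools come from the theory of
the dilute Bose gas: Dyson's lemma and product trial functions,\cite{dyson}
and localization in sliding boxes.\cite{BFS}

\section{Analytical results for a dilute suspension of spheres}
\label{sec:main}

Let the centers form a Poisson process of density $n$, with overlaps
allowed, and put $f=4\pi na^3/3$. The pore space $\Omega$ is almost surely
locally Lipschitz. The propagator obeys
\begin{equation}
\partial_tp_t=D_0\nabla^2p_t\ \text{ in }\Omega,\qquad
D_0\,\hat n\cdot\nabla p_t=\rho\,p_t\ \text{ on }\partial\Omega,
\end{equation}
where $\hat n$ points into $\Omega$. All functions are extended by zero
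inside the spheres. With $\E$ and $\PP$ referring to the centers,
\begin{equation}
G(r,t)=\E\,p_t(0,r),\qquad N=\int G\,dr,\qquad
\langle r^2\rangle=N^{-1}\int|r|^2G\,dr .
\end{equation}

We measure lengths in units of the screening length
$\xi=a[(1+\lambda)/3f]^{1/2}$. The density, time and radius become
\begin{equation}\label{units}
M=\frac{(1+\lambda)^{3/2}}{4\pi\sqrt{3f}},\qquad
T=\frac{3f\tilde t}{1+\lambda}\equiv\tau M,\qquad
\epsilon=(1+\lambda)\alpha,\quad\alpha=\frac1{4\pi M}.
\end{equation}
The dilute limit is $M\to\infty$, and $t=t_c$ means $\tau=\tau_c$.
Throughout, $M$ is large, $T\ge1$, and $c,C$ denote positive constants
independent of $M$ and $T$. The propagator is the kernel of $e^{-TH}$,
where $H$ has the quadratic form $\cE=\cE_{\mathbb R^3}$,
\begin{equation}
\cE_B(u)=\int_{B\cap\Omega}|\nabla u|^2+\beta\int_{B\cap\partial\Omega}u^2,
\qquad\beta=\frac1{\lambda\epsilon}.
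\end{equation}
For $\lambda=0$ we impose $u=0$ on $\partial\Omega$ and omit all surface
terms. We write $\|u\|_B^2=\int_Bu^2$ and $\cN_B(u)=\cE_B(u)+\|u\|_B^2$.

\medskip
\emph{Estimates valid for every configuration.}
Following Maz'ya,\cite{mazya} note that the total variation of $w=u^2$ or
$w=u|u|$, including the jump at the walls, satisfies
\begin{equation}\label{BV}
\int_B|Dw|\le2\|u\|_B\,\cE_B(u)^{1/2}+\lambda\epsilon\,\cE_B(u)\le C\cN_B(u).
\end{equation}
The $L^1$ Poincar\'e and Sobolev inequalities can thus be applied to $w$,
however the spheres overlap. For a cube $Q$ of side at least one, and for
$Q=\mathbb R^3$, they give
\begin{equation}\label{sob}
\|u\|_{L^3(Q)}^2\le C\cN_Q(u).
\end{equation}
This implies\cite{davies} $p_1(x,y)\le C$. Using the middle member of
Eq.~(\ref{BV}) and $\|u\|_2\le\|u\|_1^{1/4}\|u\|_3^{3/4}$, we also get
\begin{equation}\label{nash}
\|u\|_2\le C(E^{1/2}+E)^{3/2}\|u\|_1\qquad\text{if }\ \cE(u)\le E\|u\|_2^2 .
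\end{equation}

Let $\Lambda=(-L,L)^3$ with $L=M^2+T^2$. Let $H_\Lambda$ be $H$ with a
Dirichlet condition on $\partial\Lambda$, and $\mu$ its lowest eigenvalue.
We have $e^{-TH}=(4\pi T)^{-1/2}\int e^{-s^2/4T}\cos(s\sqrt H)\,ds$, and
waves travel at speed at most one. For particles that start within $L/2$ of
the origin, replacing $H$ by $H_\Lambda$ therefore changes the mass and
second moment by at most $e^{-cL^2/T}\le e^{-cM^2T}$. This error is
negligible everywhere below, and we omit it. Positivity of the kernel, and
Eq.~(\ref{nash}) for the ground state, then give
\begin{equation}\label{Nmu}
cL^{-3}\,\E[e^{-T\mu};\mu\le2]\le N\le CL^{3/2}\,\E\,e^{-T\mu}.
\end{equation}

For one sphere and a range $R\gg\epsilon$, define
\begin{equation}
\varphi(r)=1-\alpha_R\Big(\frac1r-\frac3{2R}+\frac{r^2}{2R^3}\Big),
\qquad\epsilon\le r\le R,
\end{equation}
with $\varphi=0$ for $r<\epsilon$ and $\varphi=1$ for $r>R$. The boundary
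condition $\lambda\epsilon\varphi'(\epsilon)=\varphi(\epsilon)$ fixes
$\alpha_R=\alpha[1+O(\epsilon/R)]\ge\alpha$. In the shell,
$-\nabla^2\varphi=3\alpha_R/R^3$. The field $F=\nabla\varphi/\varphi$
vanishes at $r=R$ and obeys $|F|\le\beta$. Integrate
$|\nabla u|^2\ge F\cdot\nabla u^2-|F|^2u^2$ over $B\cap\Omega$, where $B$
is the ball of radius $R$ about a center. Since $|F|\le\beta$, the surface
energy dominates the boundary term on every wall that meets $B$. Hence
\begin{equation}\label{dyson}
\cE_B(u)\ge M^{-1}\langle u^2\rangle_B ,
\end{equation}
whatever the other spheres do. Here $\langle\cdot\rangle_B$ is the volume
average over $B$.

For upper bounds we use the product $\Psi_R(x)=\prod_y\varphi(x-y)$ over
the centers. If these have density $M\sigma(y)$, the Poisson product and
Mecke formulas\cite{LP} give
\begin{equation}\label{jas}
\E\Psi_R^2=e^{-M\int\sigma(1-\varphi^2)},\qquad
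\E\,\Psi_R\nabla\Psi_R=j\,\E\Psi_R^2,\qquad
j=M\int\sigma\varphi\nabla\varphi ,
\end{equation}
and the mean energy density of $\Psi_R$ is
\begin{equation}\label{jas2}
\Big(|j|^2+M\int\sigma|\nabla\varphi|^2+M\beta\oint\sigma\varphi^2\Big)\E\Psi_R^2 .
\end{equation}
For $\sigma=1$ we have $j=0$, and the bracket equals $1+O(\epsilon/R)$.

\medskip
\emph{Coarse graining.}
Put $\zeta=M^{-1/100}$. Divide each unit cube into blocks of side
$s\asymp\zeta^5$, and each block into cells of side $h$ with
$Mh^3\asymp\zeta$. Call a cell occupied if it contains a center farther
than $\zeta h$ from its boundary, and select one such center. The number of
occupied cells in a block is binomial with mean $Ms^3[1-O(\zeta)]$. On each
block let $\sigma$ be this number divided by its mean, truncated at $1$.
Call a block crowded if it contains more than $M^2s^3$ centers. This has
probability less than $e^{-M^{3/2}}$.

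Let $Q$ be a cube of side at least one. Let $S$ be the union of the
disjoint balls of radius $\zeta h$ about the selected centers of the blocks
inside $Q$. Apply Eq.~(\ref{dyson}) to each ball, and replace the ball
average by the block average. By Eq.~(\ref{BV}) and the Poincar\'e
inequality, the total error is at most
$Cs\,\cN_Q/[M(\zeta h)^3]\le C\zeta\cN_Q$. The blocks cut by $\partial Q$
contribute at most $Cs^{1/3}\cN_Q$ to $\int_Qu^2$, by Eq.~(\ref{sob}) on
subcubes of unit size. Thus
\begin{equation}\label{pot}
\cE_S(u)\ge\int_Q\sigma u^2-C\zeta\cN_Q(u).
\end{equation}

The energy outside $S$ is still available. Suppose no crowded block lies
within unit distance of $Q$. Reflect $u$ in the faces of $Q$ and mollify it
on the scale $s$, to obtain $\bar u$. The gradient of $\bar u$ has three
parts, coming from $Q\setminus S$, from $S$, and from the jumps at the
walls. On the scale $s$ the volume fraction of $S$ is at most $C\zeta^3$,
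and the wall area per unit volume is at most $CM^2\epsilon^2\le C$. By the
Schwarz inequality the last two parts have squared norms at most
$C\zeta^3\cE_Q$ and $C\epsilon\cE_Q$. Therefore
\begin{equation}\label{coarse}
\cE_Q(u)\ge\int_Q\big(|\nabla\bar u|^2+\sigma u^2\big)-C\zeta\cN_Q(u),\qquad
\|u-\bar u\|_Q^2\le C\zeta^5\cN_Q(u).
\end{equation}
The second bound follows from Eq.~(\ref{BV}) and
$|x-y|^2\le2\big|x|x|-y|y|\big|$.

\medskip
\emph{The number of survivors.}
Define
\begin{equation}
I(\sigma)=\int(\sigma\ln\sigma-\sigma+1),\qquad
J(\tau)=\inf_{\int\phi^2=\tau}\int\big(|\nabla\phi|^2+1-e^{-\phi^2}\big).
\end{equation}
Dilating $\phi$ shows that $J(\tau)=\tau$ for $\tau\le\tau_c$ and
$J(\tau)<\tau$ for $\tau>\tau_c$. The inequality
$e^{-x}-1+x\le2^{-2/3}x^{5/3}$ and the sharp Sobolev inequality give
$\tau_c\ge3^{3/2}\pi^2/2>25$. The trial function $\phi^2=2e^{-r^2}$ gives
$\tau_c<157$. We shall use
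\begin{equation}\label{dual}
\sigma\ln\sigma-\sigma+1+\sigma\phi^2\ge1-e^{-\phi^2},
\end{equation}
which is an equality for $\sigma=e^{-\phi^2}$.

Cover a neighborhood of $\Lambda$ by cubes $A$ of side $\asymp\zeta^{-1}$,
made of blocks, so that each cube of side $\zeta^{-1}$ meeting $\Lambda$
lies in one of them. On a given $A$ the function $\sigma$ has at most
$e^{M^{1/5}}$ possible values. By the Chernoff bound each value has
probability at most $\exp[-(1-C\zeta)MI_A(\sigma)]$, where $I_A$ is the
integral $I$ restricted to $A$. Let $\mu_A$ be the lowest Dirichlet
eigenvalue of $-\nabla^2+\sigma$ in $A$. If $\mu\le1$ and no block near
$\Lambda$ is crowded, Eq.~(\ref{coarse}) and a smooth partition of unity
give $\mu\ge\min_A\mu_A-C\zeta$. By Eq.~(\ref{dual}),
$I_A+\tau\mu_A\ge J(\tau)$. Summing over $A$ and $\sigma$, we find for
bounded $\tau$ and $L\le CM^2$
\begin{equation}\label{upper}
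\E\,e^{-\tau M\mu}\le e^{-MJ(\tau)+C\zeta M}.
\end{equation}

Conversely, fix $\phi\in C_c^\infty$ and give the centers the density
$M\sigma_\phi$, with $\sigma_\phi=e^{-\phi^2}$. Let
$E_\phi=\int(|\nabla\phi|^2+\sigma_\phi\phi^2)/\int\phi^2$. For
$R=M^{-1/2}$, Eqs.~(\ref{jas}) and (\ref{jas2}) show that
$\phi\Psi_R\to\phi$ in mean square and
$\E\,\cE(\phi\Psi_R)\to E_\phi\int\phi^2$. By Markov's inequality, for any
fixed $E>E_\phi$ the event $\mu\le E$ has probability bounded away from
zero. The logarithm of the likelihood ratio of the two Poisson laws is
$M[I(\sigma_\phi)+o(1)]$ in probability. If $E_\phi<2$, Eq.~(\ref{Nmu})
therefore yields
\begin{equation}\label{lower}
N\ge\exp\big\{-M[I(\sigma_\phi)+\tau E_\phi+(1+\tau)o(1)]\big\},
\end{equation}
uniformly in $\tau$. Equations (\ref{upper}) and (\ref{lower}) give
$-M^{-1}\ln N\to J(\tau)$. For $\lambda=0$ this is the formula of
Ref.~\onlinecite{BBH}.

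\medskip
\emph{Times before the transition.}
Now let $\tau\le(1-\kappa)\tau_c$. Since $T$ may be of order $M$, we need
energies to an accuracy $o(1/M)$, far beyond that of Eq.~(\ref{coarse}). We
reach it by defining a local energy $V$ that no single sphere can change by
much. Its fluctuations are then easy to bound, and only its mean has to be
computed.

Let $\cR$ be the event that no block in any of the cubes $A$ is crowded,
and that $\int_A(1-\sigma)^2\le\zeta^{1/2}$ for every $A$. Since
$I_A\ge\frac12\int_A(1-\sigma)^2$, we have
$\PP(\cR^c)\le e^{-M\zeta^{1/2}/3}$. H\"older's inequality and
Eq.~(\ref{upper}) at $\tau_c$ give
\begin{equation}\label{Rc}
\E[e^{T(1-\mu)};\cR^c]\le e^{-cM\zeta^{1/2}} .
\end{equation}

Put $b=\ln^{10}M$ and $\delta=\zeta^{1/7}$. Fix $0<\eta<1/4$, on which the
constants may now depend. Choose a smooth even $\chi\ge0$, supported inside
the centered unit cube, with $\int\chi=1$ and $\int\chi^2\le1+\eta$. Let
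$\chi_b(x)=b^{-3}\chi(x/b)$. For the cube $Q$ of side $b$ centered at $z$,
write $|u|_p=\av{|u|^p}^{1/p}$ and define
\begin{gather}
e(u)=b^{-3}\cE_Q(u)-|u|_2^2,\qquad\nu(u)=b^{-3}\cN_Q(u),\nonumber\\
m(u)=(\chi_b*u)(z),\qquad g(u)=\nabla(\chi_b*u)(z),\nonumber\\
P(u)=(1-2\eta)|g(u)|^2-b^{-2}m(u)^2,\qquad\cF(u)=e(u)-P(u-1).
\end{gather}
Note that $|P(u)|\le Cb^{-2}|u|_2^2$. The local energy is
\begin{equation}
V(z)=\min\Big\{\delta,\ \inf_{|u|\le3}\cF(u)\Big\},
\end{equation}
a stationary random field with $|V|\le C$.

We first show that, on $\cR$ and for $Q$ meeting $\Lambda$, the constraint
$|u|\le3$ can be dropped. By Eq.~(\ref{sob}),
$\int_Q(1-\sigma)u^2\le C\zeta^{1/6}\cN_Q$. Also
$|g(\bar u)|^2\le(1+\eta)|\nabla\bar u|_2^2$. Equation (\ref{coarse}) and
the Poincar\'e inequality for $\bar u$ thus give
\begin{equation}\label{gap1}
e(u)-(1-2\eta)|g(u)|^2\ge cb^{-2}|u-m(u)|_2^2-\delta\,\nu(u).
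\end{equation}
Combining this with the trivial bound $e-P\ge\nu-C|u|_2^2$, we obtain
\begin{equation}\label{gap2}
e(u)-P(u)\ge cb^{-2}\nu(u).
\end{equation}
So $\cF$ has an unconstrained minimizer $u$. Suppose $\cF(u)<\delta$. Then
Eq.~(\ref{gap2}) gives $\nu(u)\le C$, and Eq.~(\ref{gap1}) gives
\begin{equation}\label{flat}
|u-1|_2^2\le Cb^2\delta .
\end{equation}
The Euler equation is $\cE_Q(u,v)=\int_Q(u+k)v$, with a function
$|k|\le C$. For $2\le l\le3$ test it with $v=(|u|-l)_+\,{\rm sgn}\,u$, and
let $v_l$ be the volume of $\{|u|>l\}$. By Eq.~(\ref{flat}), $v_2\to0$.
Equation (\ref{sob}) then gives $\|v\|_{L^3(Q)}\le Cv_l^{2/3}$, so that
$v_{l'}\le C(l'-l)^{-3}v_l^2$ for $l'>l$. Iterating along $l=3-2^{-i}$, as
in De Giorgi's method, gives $v_3=0$. Hence $|u|\le3$ and $V=\cF(u)$.

It follows that $\cF\ge V$ on all functions. Apply this to $u/m(u)$, or use
Eq.~(\ref{gap2}) if $m(u)=0$, and integrate over $z$. On $\cR$, for every
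$u$ supported in $\Lambda$,
\begin{equation}\label{slide}
\cE(u)-\|u\|_2^2\ge(1-2\eta)\|\nabla\chi_b*u\|_2^2+\int V\,(\chi_b*u)^2 .
\end{equation}

The purpose of the constraint is to limit the influence of one sphere.
Suppose a center $y$ is added or removed. Let $\vartheta$ rise linearly
from $0$ at distance $\epsilon$ from $y$ to $\pi/2$ at distance
$2\epsilon$. If $u$ is admissible for one configuration, then
$u\sin\vartheta$ is admissible for the other, and its surface energy is no
larger. Moreover
$|\nabla(u\sin\vartheta)|^2\le|\nabla u|^2+9|\nabla\vartheta|^2$. The other
terms of $\cF$ change by $O(\epsilon^3/b^3)$. In every configuration the
change of $V$ therefore obeys
\begin{equation}\label{diff}
|D_yV(z)|\le C/(Mb^3),
\end{equation}
and it vanishes unless the sphere meets $Q$. We combine this with Wu's
inequality:\cite{wu} if a function $Y$ of the centers always satisfies
$|D_yY|\le d(y)$, then
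\begin{equation}\label{wu}
\PP(|Y-\E Y|\ge x)\le2\exp\Big[-c\min\Big(\frac{x^2}{M\int d^2},
\frac{x}{\sup d}\Big)\Big].
\end{equation}

\medskip
\emph{The mean local energy.}
The central estimate is
\begin{equation}\label{mean}
\E V\ge-\frac{C\ln M}{Mb}.
\end{equation}
To prove it, take $z=0$ and delete the centers outside $Q$. On average
$CM\epsilon b^2$ of their spheres meet $Q$, so $\E V$ changes by $O(1/Mb)$.
Equations (\ref{gap1})--(\ref{flat}) remain valid on $\cR$, because they
use only selected centers inside $Q$ and the absence of crowding.

Let $\gamma$ run over the group generated by reflections in the faces of
$Q$. With $R=b$ and $\varphi_\gamma=\varphi(x-\gamma y)$, set
\begin{equation}
w_y(x)=\prod_\gamma\varphi_\gamma,\qquad
\psi(x)=e^{M\int(1-\varphi)}\prod_yw_y(x),\qquad F_y=\nabla w_y/w_y .
\end{equation}
At most 27 images of $y$ matter, and $|x-\gamma y|\ge|x-y|$ for $x,y\in Q$.
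By symmetry $\psi$ has no flux through $\partial Q$. Green's formula gives,
for the bilinear form of $e$,
\begin{gather}
e(\psi,v)=\av{(U-1-X)\psi v}+\int v\,d\omega,\label{green}\\
U=\sum_{y,\gamma}\frac{-\nabla^2\varphi_\gamma}{\varphi_\gamma},\qquad
X=\sum_{y\ne y'}F_y\cdot F_{y'} .\nonumber
\end{gather}
The measure $\omega$, which includes the factor $b^{-3}$, has two parts.
One consists of the cross terms between different images of the same
center. The other, absent for $\lambda=0$, is the flux through each sphere
due to the other factors of $\psi$.

To average these terms fix $x$ and $1\le p\le4$. The weight $\psi(x)^p$
turns the centers into a Poisson process of density $Mw_y(x)^p$, and
$\sum_\gamma\int_Qdy$ unfolds to an integral over $\mathbb R^3$. Now
$M\int(1-\varphi)^2\le Cb/M$ and $M\int(1-\varphi)^3\le CM^{-2}\ln M$.
Expanding in $1-w_y$, we find that $\E\psi^p-1$ is a polynomial
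$k_1p+k_2p^2$ with $k_i=O(b/M)$, plus $O(b^2/M^2)$. Hence
\begin{equation}\label{psi}
\E(\psi-1)^2\le Cb/M,\qquad\E(\psi-1)^4\le Cb^2/M^2 .
\end{equation}
Under the weight $\psi^2$ the sum $U$ has mean
$4\pi\alpha_bM[1+O(\alpha/b)]$ and variance at most $CM\alpha^2/b^3$. Thus
\begin{equation}\label{U}
|\E(U-1)\psi^2|+\E(U-1)^2\psi^2\le C/(Mb).
\end{equation}

The weighted mean of $F=\sum_yF_y$ is $j_p=M\int_Qw_y^pF_y\,dy$. Its single
image terms add up to $M\int\varphi^{p-1}\nabla\varphi=0$. The rest gives
$|j_p|\le CM\|\nabla\varphi\|_{3/2}\|1-\varphi\|_3\le CM^{-1}\ln M$. We can
write $F=j_p+K_1$ and $X=|j_p|^2+2j_p\cdot K_1+K_2$, where $K_1$ and $K_2$
are single and double compensated Poisson integrals. For a predictable
integrand $k$, the moment of order $3/2$ of such an integral is at most $C$
times the expected integral of $|k|^{3/2}$ against the
intensity.\cite{novikov} Order the centers by independent labels, and apply
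this once to $K_1$ and twice to $K_2$. Since
$M\int|\nabla\varphi|^{3/2}\le CM^{-1/2}\ln M$, we find for $p\ge3/2$
\begin{equation}\label{X}
|\E X\psi^2|\le\frac{C\ln^2M}{M^2},\qquad
\E|X|^{3/2}\psi^p\le\frac{C\ln^2M}{M},\qquad
\E|F|\psi^p\le\frac{C\ln M}{M^{1/3}} .
\end{equation}
For $\lambda>0$ the last bound also holds for $p=1$, because then
$\varphi\ge c$ outside the sphere.

For $\omega$, let $d_y=\max[\epsilon,{\rm dist}(y,\partial Q)]$. The image
cross terms of one center have integral at most $C\alpha^2/d_y$. The field
of its images on its own surface is at most $C\alpha/d_y^2$. The averages
of $1/d_y$ and $1/d_y^2$ over $Q$ are at most $Cb^{-1}\ln M$ and
$C/(\epsilon b)$. By the Mecke formula and Eq.~(\ref{X}),
\begin{equation}\label{omega}
\E\int(1+\psi)\,d|\omega|\le
CM\Big[\frac{\alpha^2\ln M}{b}+\epsilon^2\Big(\frac{\alpha}{\epsilon b}
+\frac{\ln M}{M^{1/3}}\Big)\Big]\le\frac{C\ln M}{Mb}.
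\end{equation}

We may assume $\E V<0$. Then $\PP(V=\delta)\le2e^{-cM\delta^2}$ by
Eq.~(\ref{wu}). On the event $\cR\cap\{V<\delta\}$ let $u$ be the minimizer
and $v=u-\psi$. Expanding about $\psi$ and using Eq.~(\ref{gap2}),
\begin{equation}\label{expand}
V=\cF(u)\ge e(\psi)+2e(\psi,v)+cb^{-2}\nu(v)-Cb^{-2}|\psi-1|_2^2 .
\end{equation}
In $e(\psi,v)$ we treat $U-1$ by the Schwarz inequality, and $\omega$ by
$|v|\le3+\psi$. The remaining term is at most $\Theta|v|_3$, with
$\Theta=|X\psi|_{3/2}$. Equation (\ref{sob}) gives $|v|_3^2\le Cb\,\nu(v)$.
Equation (\ref{flat}) and $|u|\le3$ give
$|v|_3\le C(b^2\delta)^{1/3}+|\psi-1|_3$. Interpolating between the two,
\begin{equation*}
|v|_3\le C[b\,\nu(v)]^{1/3}(b^2\delta)^{1/9}+|\psi-1|_3 .
\end{equation*}
Young's inequality now absorbs $\nu(v)$ in Eq.~(\ref{expand}), and leaves
\begin{equation}
\begin{split}
V\ge{}&\av{(U-1-X)\psi^2}-Cb^2|(U-1)\psi|_2^2-Cb^{-2}|\psi-1|_2^2\\
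&-C\int(1+\psi)\,d|\omega|-Cb^2\delta^{1/6}\Theta^{3/2}-2\Theta|\psi-1|_3 .
\end{split}
\end{equation}
By Eqs.~(\ref{psi})--(\ref{omega}) the first four terms have mean
$O(\ln M/Mb)$. Up to powers of $\ln M$, the last two have means
$O(\delta^{1/6}/M)$ and $O(M^{-7/6})$, which are smaller. The excluded
event has probability below $e^{-\sqrt M}$. Its contribution is negligible,
since $|V|\le C$ and the first term, the only one that can be positive, has
a bounded moment of order $3/2$. This proves Eq.~(\ref{mean}).

\medskip
\emph{The diffusion coefficient before the transition.}
To remove $V$ from Eq.~(\ref{slide}), let
$Y=(M^{-1}-\nabla^2)^{-1}(V-\E V)$. For $v=\chi_b*u$, integration by parts
gives
\begin{equation*}
\int(V-\E V)v^2\ge-\eta\|\nabla v\|_2^2
-\int\big(M^{-1}|Y|+\eta^{-1}|\nabla Y|^2\big)v^2 .
\end{equation*}
By Eq.~(\ref{diff}), at distance $r$ from $y$,
\begin{equation*}
|D_yY|\le\frac{Ce^{-r/\sqrt M}}{M(b+r)},\qquad
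|D_y\nabla Y|\le\frac{C}{M(b+r)^2}.
\end{equation*}
The corresponding values of $M\int d^2$ are at most $CM^{-1/2}$ and
$C/(Mb)$. Since $V$ is bounded, $Y$ and $\nabla Y$ are H\"older continuous
with constants polynomial in $M$. It therefore suffices to apply
Eq.~(\ref{wu}) at $M^C$ points. Let $x_0=1/(M\sqrt b)$ and $x_0\le x\le1$.
Using Eq.~(\ref{mean}), we conclude that on $\cR$, outside an event of
probability $M^Ce^{-cMbx}$,
\begin{equation}\label{master}
\cE(u)-\|u\|_2^2\ge(1-3\eta)\|\nabla\chi_b*u\|_2^2-x\|u\|_2^2
\end{equation}
for all $u$ supported in $\Lambda$. In particular $\mu\ge1-x$. Let $\cG$ be
the part of $\cR$ on which Eq.~(\ref{master}) holds with $x=x_0$. Because
$Mb\gg T$, integration over $x$ and Eq.~(\ref{Rc}) give
\begin{equation}\label{rare}
\PP(\cG^c)+\E[e^{T(1-\mu)};\cG^c]\le e^{-c\ln^5M}.
\end{equation}
So $\cG^c$ contributes $o(e^{-T})$ to the mass and second moment of $G$.

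Take any sequence in the range of Eq.~(\ref{free}). Then $b^2/T\to0$ and
$Tx_0\to0$. Rescale space by $\sqrt T$, and let $q$ be the form of
$T(H_\Lambda-1)$ in the new variables. We use Mosco's theorem.\cite{mosco}
It states that closed forms with a common lower bound have strongly
convergent semigroups if two conditions hold. First, the lower limit of the
energies along each weakly convergent sequence is at least the limiting
energy. Second, each function in a core of the limiting form is a strong
limit along which the energies converge.

Along a subsequence, almost surely, $\cG$ eventually holds for each
rational $\eta$. Equation (\ref{master}) then gives the first condition,
with limiting form $\int|\nabla u|^2$. For the second take
$\phi\in C_c^\infty$ and $u=\phi\Psi_b/(\E\Psi_b^2)^{1/2}$. As in
Eq.~(\ref{psi}), $u\to\phi$ in mean square, with bounded fourth moments. By
Eqs.~(\ref{jas}) and (\ref{jas2}),
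\begin{equation*}
\E\,q(u)=\|\nabla\phi\|_2^2+O(T/Mb).
\end{equation*}
The negative part of $q(u)$ has vanishing mean, by Eqs.~(\ref{master}) and
(\ref{rare}). Together with the first condition, this forces
$q(u)\to\|\nabla\phi\|_2^2$ in probability. Along a further subsequence the
convergence is almost sure for a countable core, and the theorem applies.

Thus the rescaled $e^{-T(H_\Lambda-1)}$ converges strongly, in probability,
to $e^{\nabla^2}$. On $\cG$ its norm is at most $e^{Tx_0}$, so its averaged
matrix elements converge too. By stationarity, the measure $e^TG\,dr$ in the
variable $r/\sqrt T$ converges to the free Gaussian when tested against the
convolution of any two functions in $C_c^\infty$. To control its tails we
use Davies' bound\cite{davies} for Lipschitz $W$,
\begin{equation}\label{davies}
\|e^{W}e^{-TH_\Lambda}e^{-W}\|\le
\exp\big[-T\inf{\rm spec}\,(H_\Lambda-|\nabla W|^2)\big].
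\end{equation}
Take $W=|x|/\sqrt T$, average the starting point over $|x|<\sqrt T$, and
sum over shells. The contribution of $\cG$ to
$e^T\int_{|r|>l\sqrt T}G\,dr$ is then at most $Ce^{-l/2}$. The measure
therefore converges weakly, together with its mass and second moment:
\begin{equation}
e^TN\to1,\qquad\langle r^2\rangle/6T\to1 .
\end{equation}
This is Eq.~(\ref{free}).

\medskip
\emph{Times after the transition.}
Finally let $\tau\ge(1+\kappa)\tau_c$, with no upper limit. Choose $\phi$
in Eq.~(\ref{lower}) so that $I(\sigma_\phi)/\tau+E_\phi<1$ at the smallest
such $\tau$. The same $\phi$ then serves for all larger $\tau$. Also, a
ball of radius $\pi\tau^{1/5}$ is free of spheres with probability at least
$e^{-CM\tau^{3/5}}$, and in that case $\mu\le\tau^{-2/5}$. For some
constant $\theta>0$ we therefore have
\begin{equation}\label{E0}
N\ge e^{-TE_0},\qquad E_0=\min(1-3\theta,\,C\tau^{-2/5}).
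\end{equation}
Put $\Delta=\theta E_0$, $E_1=E_0+\Delta$ and
$E_2=E_0+2\Delta\le1-\theta$. Since $T\Delta\asymp M\tau^{3/5}\gg\ln L$,
configurations with $\mu>E_1$ contribute $o(N)$ to $\int|r|^2G\,dr$.

Call a unit cube full if $\int(1-\sigma)^2$ over it is less than a small
constant. By Eqs.~(\ref{pot}) and (\ref{sob}) the constant can be chosen so
that $\cE_Q(u)\ge(1-\theta)\|u\|_Q^2$ on full cubes. Unit cubes fail to be
full independently, with probability at most $e^{-cM}$. Suppose at least
half of the unit cubes in a cube $Q$ of integer side $l$ are full. The
Poincar\'e inequality for $u^2$ and Eq.~(\ref{BV}) give
\begin{equation*}
\|u\|_Q^2\le C\cE_Q+Cl\big(\|u\|_Q\cE_Q^{1/2}+\epsilon\cE_Q\big),
\end{equation*}
and hence $\cE_Q(u)\ge c_1l^{-2}\|u\|_Q^2$. Tile space by cubes of side
$l=\max(1,\lfloor\sqrt{c_1/E_2}\rfloor)\asymp\tau^{1/5}$. Call a tile a
void if it meets $\Lambda$ and is less than half full. On the remaining
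tiles that meet $\Lambda$ we have $\cE_Q(u)\ge E_2\|u\|_Q^2$. The
probability of $K$ or more voids is at most $(CL^3e^{-cM\tau^{3/5}})^K$.
This is less than $L^{-10}N$ for a suitable constant $K$.

It remains to consider $\mu\le E_1$ and fewer than $K$ voids. We use an
argument of Agmon's type.\cite{agmon} Put $r_1=\Delta^{-1/2}\ln T$. Let
$W$ be radial, with $W(0)=0$. Give it slope zero at the radii that come
within $r_1$ of a void, and slope $\sqrt\Delta/2$ elsewhere. Then
$W(x)\ge\sqrt\Delta\,|x|/2-C\ln T$. Let $\Phi$ be a normalized ground state
of $H_\Lambda-|\nabla W|^2$, with eigenvalue $\mu'\le\mu$. Put
$W_1=\frac12\sqrt\Delta\,\min[r_1,{\rm dist}(x,\text{voids})]$. The
eigenvalue equation gives
\begin{equation*}
E_2\big(\|e^{W_1}\Phi\|_2^2-1\big)\le\cE(e^{W_1}\Phi)
=\int\big(\mu'+|\nabla W|^2+|\nabla W_1|^2\big)e^{2W_1}\Phi^2 .
\end{equation*}
The bracket on the right is at most $E_2-\Delta/2$, so
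$\|e^{W_1}\Phi\|_2^2\le2E_2/\Delta$. Wherever $\nabla W\ne0$ we have
$e^{2W_1}=T$. Thus $\int|\nabla W|^2\Phi^2\le1/T$, and $\mu'\ge\mu-1/T$.

Now start the particles in the unit cube at the origin. By
Eq.~(\ref{davies}), the mass found beyond the radius $C\tau^{1/5}\ln T$ is
at most $L^{-10}e^{-T\mu}$, if $C$ is large. By Eq.~(\ref{Nmu}) this mass
contributes $o(N)$ to the averaged second moment. Hence
\begin{equation}\label{r2up}
\langle r^2\rangle\le C\tau^{2/5}\ln^2T .
\end{equation}

For the opposite bound put $v(x)=p_{T/2}(0,x)$. Symmetry of the kernel and
stationarity allow us to move the origin to the midpoint of the path:
\begin{equation}\label{mid}
N=\E\|v\|_1^2,\qquad
N\langle r^2\rangle=\E\iint|x-y|^2v(x)v(y)\,dx\,dy .
\end{equation}
The mean mass of $v$ outside $\Lambda$ is negligible. By the Schwarz
inequality, configurations with $\|v\|_2^2\ge cL^{-3}N$ therefore carry at
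least half of $\E\|v\|_1^2$. Now $\|v\|_2^2=p_T(0,0)$, and $\ln p_T(0,0)$
is convex in $T$. For these configurations Eq.~(\ref{E0}) gives
\begin{equation*}
\frac{\cE(v)}{\|v\|_2^2}=-\partial_T\ln p_T(0,0)\le
\frac{\ln[p_1(0,0)/p_T(0,0)]}{T-1}\le C\tau^{-2/5}.
\end{equation*}
By Eq.~(\ref{nash}), $\|v\|_2\le C\tau^{-3/10}\|v\|_1$. So no ball of
radius $c\tau^{1/5}$ holds more than half of the mass of $v$, and
Eq.~(\ref{mid}) yields
\begin{equation}\label{r2low}
\langle r^2\rangle\ge c\,\tau^{2/5}.
\end{equation}
Since $D/D_0=\langle r^2\rangle/6T$ and
$\tau^{2/5}/T\asymp f^{-2/5}\tilde t^{\,-3/5}$, Eqs.~(\ref{r2up}) and
(\ref{r2low}) prove Eq.~(\ref{conf}).

\medskip
We can now compare with the perturbative law of Ref.~\onlinecite{QS}. At
$t=t_c/2$ that law gives $D/D_0=O(f^{1/2})$, whereas the true limit is $1$.
At fixed small $f$ and $t\to\infty$ it gives a bounded mean square
displacement, whereas the true one grows as $t^{2/5+o(1)}$. The exponent of
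Grassberger and Procaccia\cite{GP} thus holds for partially absorbing walls
as well.

\section{Conclusion}

In a dilute random suspension the survivors diffuse with the bulk
coefficient until the time $t_c$ of Eq.~(\ref{tc}), which exceeds the mean
lifetime by a factor of order $f^{-1/2}$. Across $t_c$ the coefficient
falls to order $D_0f^{1/2}$, and afterwards it decays as $t^{-3/5}$, in
both cases up to a logarithmic factor. The surface relaxivity enters $t_c$
only through the factor $(1+\lambda)^{5/2}$. At the transition
$-\ln N\simeq\tau_cM$, so very few particles are left. This supports
Fixman's view\cite{fixman} that the effective medium description covers the
times of practical interest.

Our results are asymptotic in $f$ at fixed $\lambda$, and we have not
estimated $f_0$. We have not treated the critical window $t/t_c\to1$. We
expect, but have not proved, that the factor $\ln^2\tilde t$ in
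Eq.~(\ref{conf}) can be removed, as the sharper confinement theorems for
fully absorbing traps at fixed density\cite{povel,BC,DFSX} suggest.

\begin{thebibliography}{99}
\bibitem{mitra} P. P. Mitra, P. N. Sen and L. M. Schwartz, Phys. Rev. B
{\bf 47}, 8565 (1993).
\bibitem{BZ} M. Bixon and R. Zwanzig, J. Chem. Phys. {\bf 75}, 2354 (1981).
\bibitem{kirk} T. R. Kirkpatrick, J. Chem. Phys. {\bf 76}, 4255 (1982).
\bibitem{QS} J. Qian and P. N. Sen, J. Chem. Phys. {\bf 125}, 194508
(2006); arXiv:0712.3626.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math.
{\bf 28}, 525 (1975).
\bibitem{GP} P. Grassberger and I. Procaccia, J. Chem. Phys. {\bf 77}, 6281
(1982).
\bibitem{povel} T. Povel, Probab. Theory Relat. Fields {\bf 114}, 177
(1999). The planar case is due to A.-S. Sznitman, Commun. Pure Appl. Math.
{\bf 44}, 1137 (1991).
\bibitem{BC} N. Berestycki and R. Cerf, arXiv:1811.04700.
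\bibitem{DFSX} J. Ding, R. Fukushima, R. Sun and C. Xu, arXiv:1904.07433.
\bibitem{BBH} M. van den Berg, E. Bolthausen and F. den Hollander, Ann.
Math. {\bf 153}, 355 (2001); Probab. Theory Relat. Fields {\bf 132}, 163
(2005).
\bibitem{MW} F. Merkl and M. V. W\"uthrich, Stoch. Proc. Appl. {\bf 96},
191 (2001).
\bibitem{barkema} G. T. Barkema, P. Biswas and H. van Beijeren, Phys. Rev.
Lett. {\bf 87}, 170601 (2001).
\bibitem{AS} A. Asselah and B. Schapira, arXiv:1601.03957.
\bibitem{EP} D. Erhard and J. Poisat, arXiv:2309.02822.
\bibitem{BS} D. C. Brydges and G. Slade, Probab. Theory Relat. Fields
{\bf 103}, 285 (1995).
\bibitem{KH} R. F. Kayser and J. B. Hubbard, Phys. Rev. Lett. {\bf 51}, 79
(1983); J. Chem. Phys. {\bf 80}, 1127 (1984).
\bibitem{dyson} F. J. Dyson, Phys. Rev. {\bf 106}, 20 (1957); R. Jastrow,
Phys. Rev. {\bf 98}, 1479 (1955).
\bibitem{BFS} B. Brietzke, S. Fournais and J. P. Solovej, Commun. Math.
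Phys. {\bf 376}, 323 (2020).
\bibitem{mazya} V. G. Maz'ya, \textit{Sobolev Spaces} (Springer, Berlin,
1985); D. Daners, Trans. Amer. Math. Soc. {\bf 352}, 4207 (2000).
\bibitem{davies} E. B. Davies, \textit{Heat Kernels and Spectral Theory}
(Cambridge University Press, 1989), Chaps. 2 and 3.
\bibitem{LP} G. Last and M. Penrose, \textit{Lectures on the Poisson
Process} (Cambridge University Press, 2017).
\bibitem{wu} L. Wu, Probab. Theory Relat. Fields {\bf 118}, 427 (2000).
\bibitem{novikov} A. A. Novikov, Theory Probab. Appl. {\bf 20}, 11 (1975).
\bibitem{mosco} U. Mosco, J. Funct. Anal. {\bf 123}, 368 (1994).
\bibitem{agmon} S. Agmon, \textit{Lectures on Exponential Decay of
Solutions of Second-Order Elliptic Equations} (Princeton University Press,
1982).
\bibitem{fixman} M. Fixman, Phys. Rev. Lett. {\bf 52}, 791 (1984).
\end{thebibliography}
\end{document}
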